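\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\UMD}{UMD}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[The limited range maximal condition for general bases]{Splitting the limited range maximal condition for general bases}
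\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Limited range extrapolation to a Banach function space $X$ requires the maximal operator to be bounded on a rescaled space $X_{r,s}$ and on its K\"othe dual. Nieraeth conjectured that, for every basis of sets whose $A_1$ weights self-improve, this is equivalent to boundedness on $X^r$ and $(X')^{s'}$. Lerner proved this for cubes. We show that the general conjecture is false for every $(r,s)\neq(1,\infty)$, already for weighted Lebesgue spaces over the binary tree.

We also identify the missing hypothesis. The conjectured implication holds whenever all $A_1$ weights satisfy a Tauberian condition, and hence for all Muckenhoupt bases. Under natural regularity assumptions on the basis, this condition is also necessary. As an application we characterize the $\UMD_{r,s}$ property by two Hardy--Littlewood properties.
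\end{abstract}

\keywords{Extrapolation, limited range, maximal operator, basis of sets, Tauberian condition, Banach function space, UMD}

\subjclass[2020]{Primary: 42B25; Secondary: 42B35, 46E30}

\maketitle

\section{Introduction}

Rubio de Francia's extrapolation theorem turns weighted estimates on one Lebesgue space into estimates on many other spaces (see \cite{CMP11}). Its proof uses little geometry. One may therefore replace the cubes in the definition of the Muckenhoupt classes by a \emph{basis} $\mc{E}$ of sets in a measure space, as long as the associated maximal operator $M$ is bounded on the relevant spaces.

Many operators are bounded on $L^p$ only for $p$ in an interval $(r,s)$, with $1\leq r<s\leq\infty$. For these, Auscher and Martell \cite{AM07} proved a \emph{limited range} extrapolation theorem. Nieraeth \cite{Ni23} extended it to arbitrary bases and to $r$-convex and $s$-concave Banach function spaces $X$. The hypothesis on $X$ is expressed through the rescaled space
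\[
X_{r,s}:=\bigl[\bigl((X^r)'\bigr)^{(s/r)'}\bigr]',
\]
where $X^r$ is the $r$-concavification and a prime denotes the K\"othe dual. It reads
\begin{equation}\label{eq:joint}
M\colon X_{r,s}\to X_{r,s}\qquad\text{and}\qquad M\colon (X_{r,s})'\to (X_{r,s})'.
\end{equation}
Each half of \eqref{eq:joint} involves both endpoints, and $X_{r,s}$ can be hard to compute. A more transparent condition treats the endpoints one at a time:
\begin{equation}\label{eq:split}
M\colon X^r\to X^r\qquad\text{and}\qquad M\colon (X')^{s'}\to (X')^{s'}.
\end{equation}
For cubes and weighted Lebesgue spaces, the equivalence of \eqref{eq:joint} and \eqref{eq:split} amounts to the description of $A_p\cap RH_q$ due to Johnson and Neugebauer \cite{JN91}.

Suppose that $\mc{E}$ has the \emph{$A_1$ self-improvement property}, which says that a power larger than one of an $A_1$ weight is still in $A_1$. Nieraeth showed that \eqref{eq:joint} then implies \eqref{eq:split}, see \cite[Theorem 2.36]{Ni23}, and conjectured the converse for all such bases \cite[Conjecture 2.39]{Ni23}. The problem was raised again in \cite{LN24}. Lerner \cite{Le24} proved the conjecture for cubes in $\R^d$, using the local maximal operator and the $A_p$-regularity of lattices studied by Rutsky \cite{Ru12}. In this paper we settle the conjecture in the generality in which it was posed.

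\bigskip

Our first result is that the conjecture fails, even for a very well-behaved basis. The terminology is explained in Section \ref{sec:prelim}. For $(r,s)=(1,\infty)$ the conditions \eqref{eq:joint} and \eqref{eq:split} are identical, so this pair has to be excluded.

\begin{theorem}\label{thm:counter}
There is a basis $\mc{E}$ in a finite measure space with the following properties.
\begin{enumerate}[(i)]
\item\label{it:c1} The operator $M$ is of weak type $(1,1)$, and $\mc{E}$ has the $A_1$ self-improvement property and satisfies a Solyanik estimate.
\item\label{it:c2} For all $1\leq r<p<s\leq\infty$ with $(r,s)\neq(1,\infty)$ there is a weight $w$ such that $X=L^p_w$ satisfies \eqref{eq:split} but not \eqref{eq:joint}.
\end{enumerate}
\end{theorem}

Our second result says what should replace self-improvement. We call a weight $v$ \emph{Tauberian} if $v(\{M\ind_U>\frac12\})\leq C\,v(U)$ for all measurable sets $U$.

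\begin{theorem}\label{thm:main}
Let $\mc{E}$ be a basis in a $\sigma$-finite measure space $(\Omega,\mu)$. Consider the following statements.
\begin{enumerate}[(i)]
\item\label{it:m1} Every $A_1$ weight is Tauberian.
\item\label{it:m2} For all $1\leq r<s\leq\infty$ and every $r$-convex and $s$-concave Banach function space $X$ over $\Omega$, \eqref{eq:split} implies \eqref{eq:joint}.
\item\label{it:m3} There are $1\leq r<p<s\leq\infty$ with $(r,s)\neq(1,\infty)$ such that \eqref{eq:split} implies \eqref{eq:joint} for $X=L^p_w$ and every weight $w$.
\end{enumerate}
Then \ref{it:m1}$\Rightarrow$\ref{it:m2}$\Rightarrow$\ref{it:m3}. Assume in addition that $M$ is bounded on $L^q(\Omega)$ for all $q\in(1,\infty)$, and that $\mc{E}$ has the $A_1$ self-improvement property and satisfies a Solyanik estimate. Then the three statements are equivalent.
\end{theorem}

\begin{remark}~
\begin{itemize}
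\item Every Muckenhoupt basis satisfies \ref{it:m1}. The implication in \ref{it:m2} therefore holds for axis-parallel rectangles and for the C\'ordoba--Zygmund basis, and for cubes we obtain another proof of Lerner's theorem.
\item The implication \ref{it:m1}$\Rightarrow$\ref{it:m2} does not use self-improvement. It also requires no control of the Tauberian constant in terms of the $A_1$ characteristic.
\item Under the additional assumptions, \ref{it:m1} says exactly that $M$ is bounded on $L^q(u)$ for all $u\in A_1$ and $q\in(1,\infty)$, see Lemma \ref{lem:weighted}.
\item The Solyanik estimate is used only to start an induction. We do not know whether \ref{it:m3}$\Rightarrow$\ref{it:m1} remains true without it.
\end{itemize}
\end{remark}

The main estimate allows for an additional variable, so it also applies to lattice-valued functions. This gives a simple description of the $\UMD_{r,s}$ property, which Lorist and Nieraeth \cite{LN19} introduced as the hypothesis of their vector-valued extrapolation theorem. We show in Theorem \ref{thm:UMD} that an $r$-convex and $s$-concave space $X$ has this property if and only if $X^r$ and $(X')^{s'}$ have the Hardy--Littlewood property.

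\bigskip

The paper has the following structure:
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation for bases, weights and function spaces.
\item Section \ref{sec:tauberian} contains three lemmas on Tauberian weights.
\item Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:main} and \ref{thm:counter}.
\item Section \ref{sec:applications} gives applications to extrapolation and to the $\UMD_{r,s}$ property.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Bases and weights}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. A \emph{basis} is a countable family $\mc{E}$ of sets of finite positive measure that covers $\Omega$. One sometimes also asks that any two points lie in a common member of $\mc{E}$. We do not need this, but the basis in Theorem \ref{thm:counter} satisfies it. Bases of cubes or rectangles are made countable by restricting to rational parameters.

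For $E\in\mc{E}$ and $t\in[1,\infty)$ we put
\[
\ip{f}_{t,E}:=\Bigl(\frac{1}{\mu(E)}\int_E\abs{f}^t\dd\mu\Bigr)^{1/t},\qquad M_tf:=\sup_{E\in\mc{E}}\,\ip{f}_{t,E}\ind_E.
\]
We write $\ip{f}_{\infty,E}$ for the essential supremum of $\abs{f}$ on $E$, and we omit the index $t$ when $t=1$.

A \emph{weight} is a measurable function that is finite and positive almost everywhere. For weights $v$ and $w$ we write $v(U):=\int_Uv\dd\mu$, $\nrm{f}_{L^p_w}:=\nrm{fw}_{L^p}$ and $L^p(v):=L^p_{v^{1/p}}$. A weight $u$ belongs to $A_1$ if
\[
[u]_{A_1}:=\sup_{E\in\mc{E}}\frac{\ip{u}_E}{\essinf_Eu}=\nrm{Mu/u}_{L^\infty}<\infty.
\]
By Jensen's inequality, $u^\delta\in A_1$ whenever $u\in A_1$ and $0<\delta\leq1$. For $p\in(1,\infty)$ the class $A_p$ is defined by $\sup_E\ip{v}_E\ip{v^{1-p'}}_E^{p-1}<\infty$, and it contains $A_1$.

\begin{definition}
Let $\mc{E}$ be a basis.
\begin{enumerate}[(i)]
\item It has the \emph{$A_1$ self-improvement property} if for every $K\geq1$ there are $\varepsilon,C>0$ such that $[u]_{A_1}\leq K$ implies $[u^{1+\varepsilon}]_{A_1}\leq C$.
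\item It satisfies a \emph{Solyanik estimate} if there are $C,\gamma>0$ such that, for all measurable $U$ and all $\eta\in(0,\frac12]$,
\begin{equation}\label{eq:solyanik}
\mu\bigl(\{M\ind_U>1-\eta\}\setminus U\bigr)\leq C\eta^\gamma\mu(U).
\end{equation}
\item It is a \emph{Muckenhoupt basis} if $M$ is bounded on $L^p(v)$ for all $p\in(1,\infty)$ and $v\in A_p$.
\end{enumerate}
\end{definition}

Solyanik estimates hold for cubes and for axis-parallel rectangles, see \cite{HP14}. For Muckenhoupt bases we refer to \cite{Pe91} and \cite[Chapter 3]{CMP11}.

\subsection{Banach function spaces}
We follow the conventions of \cite{LN24}. A \emph{Banach function space} $X$ is a normed order ideal of measurable functions that has the Fatou property and contains a strictly positive function. Its K\"othe dual $X'$ is again a Banach function space, and $X''=X$ isometrically.

The concavification $X^r$ is given by $\nrm{f}_{X^r}:=\nrm{\abs{f}^{1/r}}_X^r$. Note that $M$ is bounded on $X^r$ if and only if $M_r$ is bounded on $X$. We take all convexity and concavity constants equal to one. Thus, for $r\geq1$, the space $X$ is $r$-convex exactly when $X^r$ is a Banach function space, and it is $r$-concave exactly when $X'$ is $r'$-convex. The following facts are \cite[Proposition 2.14 and Corollary 2.12]{Ni23}.

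\begin{proposition}\label{prop:rescaled}
Let $1\leq r<s\leq\infty$ and let $X$ be an $r$-convex and $s$-concave Banach function space.
\begin{enumerate}[(i)]
\item\label{it:dual} We have $(X_{r,s})'=\bigl((X^r)'\bigr)^{(s/r)'}=(X')_{s',r'}$.
\item\label{it:factor} We have the factorization $X=(X_{r,s})^{1/r-1/s}\cdot L^s$.
\end{enumerate}
\end{proposition}

By \ref{it:dual}, both \eqref{eq:joint} and \eqref{eq:split} are unchanged when $(X,r,s)$ is replaced by $(X',s',r')$.

Whenever $r<p<s$ are given, we write
\begin{equation}\label{eq:ab}
a:=\frac1r-\frac1p,\qquad b:=\frac1p-\frac1s,\qquad q_0:=\frac{a+b}{b}\in(1,\infty).
\end{equation}
For $X=L^p_w$ the definitions give
\begin{equation}\label{eq:lebesgue}
X^r=L^{p/r}_{w^r},\quad (X')^{s'}=L^{p'/s'}_{w^{-s'}},\quad X_{r,s}=L^{q_0}_{w^{1/(a+b)}},\quad (X_{r,s})'=L^{q_0'}_{w^{-1/(a+b)}}.
\end{equation}

\subsection{The iteration algorithm}
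Let $(S,\nu)$ be a second $\sigma$-finite measure space. On functions over $\Omega\times S$, averages and maximal operators act in the first variable. The scalar setting corresponds to $S$ being a point. We use Rubio de Francia's algorithm in the following form.

\begin{lemma}\label{lem:iteration}
Let $Y$ be a Banach function space over $\Omega\times S$ on which $M$ is bounded with norm $N$. For every nonzero $f\in Y$ there is a strictly positive $u\geq\abs{f}$ with $\nrm{u}_Y\leq4\nrm{f}_Y$ and $[u(\cdot,\sigma)]_{A_1}\leq2N$ for almost every $\sigma\in S$.
\end{lemma}

\begin{proof}
Choose $f_0>0$ with $\nrm{f_0}_Y\leq\nrm{f}_Y$ and put $u:=\sum_{k\geq0}(2N)^{-k}M^k(\abs{f}+f_0)$. Then $\nrm{u}_Y\leq4\nrm{f}_Y$ and $Mu\leq2Nu$ almost everywhere. The last claim follows from Fubini's theorem.
\end{proof}

\section{Tauberian weights}\label{sec:tauberian}

Tauberian conditions go back to C\'ordoba and Fefferman \cite{CF77}. Their role in the weighted theory of general bases was developed in \cite{Ja86,HLP15}.

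\begin{definition}
A weight $v$ is \emph{Tauberian with constant $\tau$} if for all measurable $U\subseteq\Omega$
\[
v\bigl(\{M\ind_U>\tfrac12\}\bigr)\leq\tau\,v(U).
\]
\end{definition}

If $M$ is bounded on $L^q(v)$ for some $q<\infty$, then $v$ is Tauberian by Chebyshev's inequality. In particular, all $A_1$ weights of a Muckenhoupt basis are Tauberian.

A family $\mc{S}\subseteq\mc{E}$ is called \emph{sparse} if there are pairwise disjoint sets $G_E\subseteq E$, $E\in\mc{S}$, with $\mu(G_E)\geq\frac12\mu(E)$. Our first lemma is the selection argument of C\'ordoba and Fefferman.

\begin{lemma}\label{lem:selection}
Let $\mc{F}=\{E_1,\ldots,E_n\}\subseteq\mc{E}$. There is a sparse family $\mc{S}\subseteq\mc{F}$, depending only on this enumeration, such that
\[
\int_\Omega\Bigl(\max_{E\in\mc{F}}c_E\ind_E\Bigr)v\dd\mu\leq\tau\sum_{E\in\mc{S}}c_E\,v(E)
\]
whenever $c_{E_1}\geq\cdots\geq c_{E_n}\geq0$ and $v$ is Tauberian with constant $\tau$.
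\end{lemma}

\begin{proof}
Go through the sets in order, and select $E_k$ if at most half of its measure is covered by the sets selected before it. Let $\mc{S}$ be the selected family. It is sparse: take for $G_E$ the part of $E$ that was uncovered when $E$ was selected.

For $\lambda>0$ let $U_\lambda$ be the union of the $E\in\mc{S}$ with $c_E>\lambda$. Every $E\in\mc{F}$ with $c_E>\lambda$ has more than half of its measure in $U_\lambda$. Therefore
\[
v\Bigl(\Bigl\{\max_{E\in\mc{F}}c_E\ind_E>\lambda\Bigr\}\Bigr)\leq\tau\,v(U_\lambda)\leq\tau\sum_{E\in\mc{S},\,c_E>\lambda}v(E).
\]
Integrating over $\lambda$ gives the claim.
\end{proof}

Next we record two weighted bounds. Negative powers of $A_1$ weights cause no difficulty, whereas positive powers need the Tauberian condition.

\begin{lemma}\label{lem:weighted}
Suppose that $M$ is bounded on $L^q(\Omega)$ for all $q\in(1,\infty)$. Let $u\in A_1$ and $q\in(1,\infty)$.
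\begin{enumerate}[(i)]
\item\label{it:w1} If $0\leq\beta<1/q'$, then $M$ is bounded on $L^q_{u^{-\beta}}$.
\item\label{it:w2} The operator $M$ is bounded on $L^q(u)$ if and only if $u$ is Tauberian.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K:=[u]_{A_1}$. For \ref{it:w1} choose $t\in(1,q)$ with $\beta t'\leq1$. By the inequalities of H\"older and Jensen,
\[
\ip{f}_E\leq\ip{fu^{-\beta}}_{t,E}\ip{u^\beta}_{t',E}\leq\ip{fu^{-\beta}}_{t,E}\ip{u}_E^\beta.
\]
Hence $u^{-\beta}Mf\leq K^\beta M_t(fu^{-\beta})$, and $M_t$ is bounded on $L^q(\Omega)$.

For \ref{it:w2} it remains to prove sufficiency. Let $u$ be Tauberian with constant $\tau$, let $f$ be bounded and let $\mc{F}\subseteq\mc{E}$ be finite. Lemma \ref{lem:selection} with $c_E=\ip{f}_E^q$ gives a sparse family $\mc{S}$ with
\begin{align*}
\int_\Omega\Bigl(\max_{E\in\mc{F}}\ip{f}_E\ind_E\Bigr)^qu\dd\mu
&\leq2\tau K\sum_{E\in\mc{S}}\ip{f}_E^q\,\bigl(\essinf_Eu\bigr)\,\mu(G_E)\\
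&\leq2\tau K\int_\Omega M(fu^{1/q})^q\dd\mu.
\end{align*}
The right-hand side is at most a constant times $\nrm{f}_{L^q(u)}^q$. Monotone convergence removes the restrictions on $\mc{F}$ and $f$.
\end{proof}

Finally we show that a Solyanik estimate makes small powers of $A_1$ weights Tauberian. Solyanik estimates were linked to reverse H\"older inequalities by Hagelstein and Parissis \cite{HP16}, and the proof below is in the same spirit.

\begin{lemma}\label{lem:small}
Suppose that $M$ is bounded on $L^2(\Omega)$ and that \eqref{eq:solyanik} holds. If $u\in A_1$ and $0<\delta<\gamma$, then $u^\delta$ is Tauberian.
\end{lemma}

\begin{proof}
Put $K:=[u]_{A_1}$ and fix an integer $j_0$ with $4K2^{-j_0}\leq\frac12$. Implicit constants below do not depend on $U$ or $k$. Let $U$ be measurable with $u^\delta(U)<\infty$. For $k\in\Z$ let $\mc{E}_k$ consist of the $E\in\mc{E}$ with
\[
\mu(E\cap U)>\tfrac12\mu(E)\qquad\text{and}\qquad2^k\leq\essinf_Eu<2^{k+1},
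\]
and let $\Omega_k$ be their union. Then $\{M\ind_U>\frac12\}=\bigcup_k\Omega_k$. For $E\in\mc{E}_k$, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\mu\bigl(E\cap\{u>2^{k+j}\}\bigr)\leq2K2^{-j}\mu(E),\qquad j\geq0.
\end{equation}

Let $V_k:=U\cap\{2^k\leq u\leq2^{k+j_0}\}$. By \eqref{eq:cheb} with $j=j_0$ we have $M\ind_{V_k}>\frac14$ on $\Omega_k$. So $\mu(\Omega_k)\lesssim\mu(V_k)<\infty$ by the $L^2$-bound.

For $j\geq j_0$ let $W:=\Omega_k\cap\{u\leq2^{k+j}\}$. By \eqref{eq:cheb} we have $M\ind_W>1-4K2^{-j}$ on $\Omega_k$. Thus \eqref{eq:solyanik} yields
\[
\mu\bigl(\Omega_k\cap\{u>2^{k+j}\}\bigr)\lesssim2^{-\gamma j}\mu(\Omega_k).
\]
Since $\delta<\gamma$, summing over $j$ gives
\[
u^\delta(\Omega_k)\lesssim2^{k\delta}\mu(\Omega_k)\lesssim2^{k\delta}\mu(V_k)\leq u^\delta(V_k).
\]
The sets $V_k$ lie in $U$ and overlap at most $j_0+1$ times, so we may sum over $k$.
\end{proof}

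\section{Proofs of the main results}\label{sec:proofs}

\subsection{Sufficiency of the Tauberian condition}
The main step is the estimate below. Its proof has two parts:
\begin{itemize}
\item The Tauberian condition reduces a maximal function to a sparse sum.
\item The embedding $\ell^1\hookrightarrow\ell^r$ moves that sum from $X^r$ to $X$, where the hypothesis on $X'$ applies.
\end{itemize}
For cubes, the second device was used by Lorist and Nieraeth in the proof of \cite[Theorem 3.1]{LN24}.

\begin{proposition}\label{prop:key}
Let $1\leq r<s\leq\infty$ and $t:=(s/r)'$. Let $X$ be an $r$-convex Banach function space over $\Omega\times S$ such that $M_{s'}$ is bounded on $X'$ with norm $N$. Let $u\in X^r$ be strictly positive. Suppose that, for almost every $\sigma$, the weight $u(\cdot,\sigma)$ is Tauberian with constant $\tau$ and satisfies $[u(\cdot,\sigma)]_{A_1}\leq K$. Then for all $g\in(X^r)'$
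\[
\int_{\Omega\times S}(M_tg)\,u\leq\tau K(2N)^r\,\nrm{u}_{X^r}\nrm{g}_{(X^r)'}.
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $g$ is bounded and nonnegative, and that the supremum defining $M_t$ runs over a finite family $\mc{F}$.

Put $c_E(\sigma):=\ip{g(\cdot,\sigma)}_{t,E}$. For each $\sigma$, enumerate $\mc{F}$ so that these numbers decrease, breaking ties by a fixed order. Let $\mc{S}(\sigma)$ be the sparse family from Lemma \ref{lem:selection}. Only finitely many enumerations occur, each on a measurable set of $\sigma$, so all functions below are measurable.

If $c_E(\sigma)>0$, define
\[
\varphi_E(x,\sigma):=\ind_E(x)\bigl(g(x,\sigma)/c_E(\sigma)\bigr)^{t-1},
\]
which is read as $\ind_E(x)$ if $t=1$. Otherwise put $\varphi_E(\cdot,\sigma):=0$. Since $t'=s/r$, we have
\[
\ip{g\varphi_E}_E=c_E\qquad\text{and}\qquad\ip{\varphi_E^{1/r}}_{s,E}\leq1.
\]
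Let $B:=\sum_{E\in\mc{S}(\sigma)}\ip{u}_E\,\varphi_E$. By Lemma \ref{lem:selection},
\begin{equation}\label{eq:toB}
\int_{\Omega\times S}(M_tg)\,u\leq\tau\int_S\sum_{E\in\mc{S}(\sigma)}c_E\ip{u}_E\,\mu(E)\dd\nu(\sigma)=\tau\int_{\Omega\times S}gB.
\end{equation}

We now estimate $\nrm{B}_{X^r}=\nrm{B^{1/r}}_X^r$ by duality. Since $r\geq1$,
\[
B^{1/r}\leq\sum_{E\in\mc{S}(\sigma)}\ip{u}_E^{1/r}\varphi_E^{1/r}.
\]
Let $0\leq h\in X'$. For almost every $\sigma$, H\"older's inequality, sparseness and the $A_1$ condition give
\begin{align*}
\int_\Omega B^{1/r}h\dd\mu&\leq\sum_{E\in\mc{S}(\sigma)}\ip{u}_E^{1/r}\ip{h}_{s',E}\,\mu(E)\\
&\leq2K^{1/r}\sum_{E\in\mc{S}(\sigma)}\int_{G_E}u^{1/r}M_{s'}h\dd\mu\leq2K^{1/r}\int_\Omega u^{1/r}M_{s'}h\dd\mu.
\end{align*}
Integrating over $S$, we find
\[
\int_{\Omega\times S}B^{1/r}h\leq2K^{1/r}N\,\nrm{u}_{X^r}^{1/r}\nrm{h}_{X'}.
\]
As $X''=X$, this shows that $\nrm{B}_{X^r}\leq K(2N)^r\nrm{u}_{X^r}$. The claim now follows from \eqref{eq:toB}.
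\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \ref{it:m1}$\Rightarrow$\ref{it:m2}$\Rightarrow$\ref{it:m3}]
The second implication is trivial. For the first, assume \eqref{eq:split} and put $Y:=X^r$ and $t:=(s/r)'$.

By Lemma \ref{lem:iteration}, every $f\in Y$ has a majorant $u\in Y\cap A_1$, which is Tauberian by \ref{it:m1}. Proposition \ref{prop:key} therefore gives
\[
\sup_{\nrm{g}_{Y'}\leq1}\int_\Omega(M_tg)\abs{f}\dd\mu<\infty,\qquad f\in Y.
\]
Fix a strictly positive $h_0\in Y'$. The functions $\min\{M_tg,nh_0\}$, with $\nrm{g}_{Y'}\leq1$ and $n\geq1$, define a pointwise bounded family of continuous functionals on $Y$. By the uniform boundedness principle they are bounded in $Y'$. By the Fatou property, $M_t$ is then bounded on $Y'$. This means that $M$ is bounded on $(Y')^t=(X_{r,s})'$.

The same argument applied to $(X',s',r')$ shows that $M$ is bounded on $((X')_{s',r'})'=X_{r,s}$.
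\end{proof}

\subsection{Necessity of the Tauberian condition}
We show that \ref{it:m3} allows one to raise the power of a Tauberian weight by a fixed factor.

\begin{proof}[Proof of Theorem \ref{thm:main}, \ref{it:m3}$\Rightarrow$\ref{it:m1}]
Replacing $(r,p,s)$ by $(s',p',r')$ if necessary, we may assume that $r>1$. With $a$ and $b$ as in \eqref{eq:ab}, we then have $\rho:=ap'\in(0,1)$.

\textbf{Step 1:} Let $u\in A_1$ and $\delta\in(0,1)$. We claim that if $u^{\rho\delta}$ is Tauberian, then so is $u^\delta$.

Take $X:=L^p_w$ with $w:=u^{-a\delta}$. By \eqref{eq:lebesgue},
\[
X^r=L^{p/r}_{u^{-ra\delta}},\qquad(X')^{s'}=L^{p'/s'}(u^{\rho\delta}),\qquad(X_{r,s})'=L^{q_0'}(u^\delta).
\]
Since $ra\delta<ra=1/(p/r)'$, the operator $M$ is bounded on the first space by Lemma \ref{lem:weighted}\ref{it:w1}. It is bounded on the second space by Lemma \ref{lem:weighted}\ref{it:w2}. So \eqref{eq:split} holds, and by \ref{it:m3} the operator $M$ is bounded on the third space. Hence $u^\delta$ is Tauberian.

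\textbf{Step 2:} Let $v\in A_1$. By self-improvement we can write $v=u^\delta$ with $u\in A_1$ and $\delta\in(0,1)$. By Lemma \ref{lem:small}, the weight $u^{\rho^n\delta}$ is Tauberian for some large $n$. Applying Step 1 a total of $n$ times shows that $v$ is Tauberian.
\end{proof}

\subsection{The counterexample}
Discrete examples are a familiar way of separating conditions for general bases, see for instance \cite{DMO16}. Ours is built so that an $A_1$ weight is constrained only along single branches, while the maximal function spreads over whole subtrees.

Let $\Omega$ be the rooted binary tree, viewed as the set of finite words in the letters $0$ and $1$. We write $\abs{x}$ for the length of $x$, and $T_x$ for the set consisting of $x$ and its descendants. Define
\[
\mu(x):=\mu(\{x\}):=4^{-\abs{x}}.
\]
Let $\mc{E}$ consist of the vertex sets of all finite geodesics, including single vertices. Any two points lie in a common member of $\mc{E}$.

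Each $E\in\mc{E}$ has a unique vertex $t$ of minimal length, which we call its \emph{top}. It contains at most two vertices of each greater length. Hence
\begin{equation}\label{eq:top}
E\subseteq T_t\qquad\text{and}\qquad\mu(t)\leq\mu(E)\leq2\mu(t)=\mu(T_t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}\ref{it:c1}]
By \eqref{eq:top}, the average of $\abs{f}$ over $E$ is at most twice its average over $T_t$. Any two of the sets $T_t$ are nested or disjoint. Covering a level set by maximal ones gives $\mu(\{Mf>\lambda\})\leq2\lambda^{-1}\nrm{f}_{L^1}$.

We turn to self-improvement. Let $[u]_{A_1}\leq K$ and $\kappa:=1-\frac1{2K}$. Let $x_0,\ldots,x_n$ be a descending path and put $S_k:=\sum_{i=k}^nu(x_i)\mu(x_i)$. The $A_1$ condition on $\{x_k,\ldots,x_n\}$ gives
\[
S_k\leq2Ku(x_k)\mu(x_k).
\]
Therefore $S_{k+1}\leq\kappa S_k$ for $k<n$. It follows that $u(x_n)\mu(x_n)\leq2K\kappa^nu(x_0)\mu(x_0)$, that is,
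\[
u(x_n)\leq2K(4\kappa)^nu(x_0).
\]
Choose $\varepsilon>0$ with $4^\varepsilon\kappa<1$. For $E\in\mc{E}$ with top $t$ we obtain
\[
\ip{u^{1+\varepsilon}}_E\leq2(2K)^{1+\varepsilon}u(t)^{1+\varepsilon}\sum_{n\geq0}(4^\varepsilon\kappa^{1+\varepsilon})^n.
\]
Since $u(t)\leq2\ip{u}_E\leq2K\min_Eu$, the characteristic $[u^{1+\varepsilon}]_{A_1}$ is bounded in terms of $K$.

For the Solyanik estimate let $\eta\leq\frac12$, and suppose that $x\notin U$ and $M\ind_U(x)>1-\eta$. Then $x$ lies in some $E\in\mc{E}$ with $\mu(E\setminus U)<\eta\mu(E)$. By \eqref{eq:top} the top $t$ of $E$ belongs to $U$, and $j:=\abs{x}-\abs{t}$ satisfies $4^{-j}<2\eta$. The descendants of $t$ of length $\abs{t}+j$ have total measure $2^{-j}\mu(t)$. Summing over $t\in U$ and over these $j$ gives
\[
\mu\bigl(\{M\ind_U>1-\eta\}\setminus U\bigr)\leq2\sqrt{2\eta}\,\mu(U).\qedhere
\]
\end{proof}

For $\alpha\in\R$ let $w_\alpha(x):=2^{\alpha\abs{x}}$. For these weights the boundedness of $M$ can be decided exactly.

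\begin{lemma}\label{lem:power}
Let $p\in(1,\infty)$. Then $M$ is bounded on $L^p_{w_\alpha}$ if and only if $-\frac2{p'}<\alpha<\frac1p$.
\end{lemma}

\begin{proof}
Write $\nrm{\cdot}$ for the norm of $L^p_{w_\alpha}$. It is the $\ell^p$-norm for the measure $m(x):=2^{(\alpha p-2)\abs{x}}$.

Suppose first that $\alpha$ lies in the stated range. Put
\[
f_j(t):=\max\bigl\{\abs{f(y)}:y\in T_t,\ \abs{y}=\abs{t}+j\bigr\},\qquad Af:=\sum_{j\geq0}4^{-j}f_j.
\]
If $E\in\mc{E}$ has top $t$, then $\ip{f}_E\leq2Af(t)$. Hence
\[
\nrm{Mf}^p\leq2^p\sum_{t\in\Omega}Af(t)^p\,m(T_t)=2^p\nrm{Af}^p\sum_{j\geq0}2^{(\alpha p-1)j},
\]
and the last series converges because $\alpha<1/p$. Bounding the maximum in $f_j^p$ by a sum gives $\nrm{f_j}\leq2^{(2/p-\alpha)j}\nrm{f}$. Thus
\[
\nrm{Af}\leq\nrm{f}\sum_{j\geq0}2^{-(\alpha+2/p')j},
\]
and this series converges because $\alpha>-2/p'$.

Conversely, suppose that $M$ is bounded. If $f$ is the indicator of the root, then $Mf\geq\frac12$ everywhere. So $m(\Omega)<\infty$, which means that $\alpha<1/p$. If $f=\ind_{\{y\}}$, then $Mf\geq\frac12 4^{-j}$ at the ancestor of $y$ of length $\abs{y}-j$. Therefore
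\[
\nrm{Mf}^p\geq2^{-p}\nrm{f}^p\sum_{j=0}^{\abs{y}}2^{-(\alpha+2/p')pj}.
\]
Letting $\abs{y}\to\infty$ shows that $\alpha>-2/p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}\ref{it:c2}]
Let $X:=L^p_{w_\alpha}$, which is $r$-convex and $s$-concave, and let $a$ and $b$ be as in \eqref{eq:ab}. By \eqref{eq:lebesgue} and Lemma \ref{lem:power}, the operator $M$ is bounded
\begin{alignat*}{2}
&\text{on }X^r&&\iff-2a<\alpha<1/p,\\
&\text{on }(X')^{s'}&&\iff-1/p'<\alpha<2b,\\
&\text{on }X_{r,s}&&\iff-2a<\alpha<b,\\
&\text{on }(X_{r,s})'&&\iff-a<\alpha<2b.
\end{alignat*}
If $s<\infty$, then $b<1/p$. In this case $\alpha=b$ satisfies the first two conditions and violates the third. If $r>1$, then $a<1/p'$. In this case $\alpha=-a$ satisfies the first two conditions and violates the fourth.
\end{proof}

\begin{remark}~
\begin{itemize}
\item The failure of the Tauberian condition can be seen directly. The weight $w_1$ belongs to $A_1$ and $w_1(\Omega)=\infty$, while $\{M\ind_U>\frac12\}=\Omega$ if $U$ consists of the root.
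\item For cubes, Lerner \cite{Le26} showed that boundedness of $M$ passes from a space with finite concavity to its K\"othe dual. This also fails on the tree. For $-2/p'<\alpha\leq-1/p'$, Lemma \ref{lem:power} shows that $M$ is bounded on $L^p_{w_\alpha}$ but not on its dual.
\end{itemize}
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Limited range extrapolation}
For $r<p<s$, with $a$ and $b$ as in \eqref{eq:ab}, put
\[
[w]_{p,(r,s)}:=\sup_{E\in\mc{E}}\,\ip{w}_{1/b,E}\ip{w^{-1}}_{1/a,E}.
\]
Theorem \ref{thm:main} allows us to replace \eqref{eq:joint} by \eqref{eq:split} in the extrapolation theorem of \cite{Ni23}. For completeness we include the short argument, which is due to Nieraeth.

\begin{theorem}\label{thm:extrapolation}
Let $\mc{E}$ be a basis whose $A_1$ weights are Tauberian, for example a Muckenhoupt basis. Let $1\leq r<p<s\leq\infty$, and let $X$ be an $r$-convex and $s$-concave Banach function space satisfying \eqref{eq:split}. Let $\phi$ be non-decreasing. Suppose that $f\in X$ and a measurable function $F$ satisfy
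\[
\nrm{F}_{L^p_w}\leq\phi\bigl([w]_{p,(r,s)}\bigr)\nrm{f}_{L^p_w}
\]
for all weights $w$ with $[w]_{p,(r,s)}<\infty$. Then $\nrm{F}_X\leq C\nrm{f}_X$, where $C$ does not depend on $f$ and $F$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the operator $M$ is bounded on $Z:=X_{r,s}$ and on $Z'$. We may assume that $\nrm{f}_X=1$. Let $\nrm{g}_{X'}=1$. Proposition \ref{prop:rescaled} and Lemma \ref{lem:iteration} give
\[
\abs{f}\leq z^{a+b}k,\qquad\abs{g}\leq y^{a+b}l,
\]
with $z\in Z\cap A_1$, $y\in Z'\cap A_1$, $k\in L^s$ and $l\in L^{r'}$. All norms and $A_1$ characteristics here are bounded independently of $f$ and $g$.

Put $w:=y^bz^{-a}$. Then $[w]_{p,(r,s)}\leq[y]_{A_1}^b[z]_{A_1}^a$, and
\[
\abs{f}w\leq(zy)^bk,\qquad\abs{g}w^{-1}\leq(zy)^al.
\]
Since $\nrm{zy}_{L^1}\lesssim1$, H\"older's inequality gives $\nrm{fw}_{L^p}\lesssim1$ and $\nrm{gw^{-1}}_{L^{p'}}\lesssim1$. Thus $\int_\Omega\abs{Fg}\dd\mu\lesssim1$, and we conclude using $X''=X$.
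\end{proof}

\subsection{The \texorpdfstring{$\UMD_{r,s}$}{UMD(r,s)} property}
Now let $\mc{E}$ be the basis of cubes in $\R^d$, and let $X$ be a Banach function space over $(S,\nu)$. We write $L^p[X]$ for the mixed-norm space over $\R^d\times S$, whose K\"othe dual is $L^{p'}[X']$.

The space $X$ has the \emph{Hardy--Littlewood property} if $M$ is bounded on $L^p[X]$ for some $p\in(1,\infty)$. It is then bounded for all such $p$, see \cite{GMT93}. By theorems of Bourgain \cite{Bo84} and Rubio de Francia \cite{RdF86}, the space $X$ is $\UMD$ if and only if $X$ and $X'$ have the Hardy--Littlewood property.

For an $r$-convex and $s$-concave space $X$, the condition $X\in\UMD_{r,s}$ of \cite{LN19} means that $X_{r,s}$ is $\UMD$. The spaces involved are then reflexive, so Banach duals and K\"othe duals agree.

\begin{theorem}\label{thm:UMD}
Let $1\leq r<s\leq\infty$ and let $X$ be an $r$-convex and $s$-concave Banach function space. The following are equivalent:
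\begin{enumerate}[(i)]
\item\label{it:u1} $X\in\UMD_{r,s}$.
\item\label{it:u2} $X^r$ and $(X')^{s'}$ are $\UMD$.
\item\label{it:u3} $X^r$ and $(X')^{s'}$ have the Hardy--Littlewood property.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Proposition 3.3]{LN19}, statement \ref{it:u1} implies that $X\in\UMD_{r,\infty}$ and $X'\in\UMD_{s',\infty}$, which is \ref{it:u2}. The implication \ref{it:u2}$\Rightarrow$\ref{it:u3} follows from the theorems of Bourgain and Rubio de Francia.

Assume \ref{it:u3}. Fix $p\in(r,s)$ and put $\mathbf{X}:=L^p[X]$. This space is $r$-convex and $s$-concave, and
\[
\mathbf{X}^r=L^{p/r}[X^r],\qquad(\mathbf{X}')^{s'}=L^{p'/s'}[(X')^{s'}],\qquad\mathbf{X}_{r,s}=L^{q_0}[X_{r,s}].
\]
By \ref{it:u3}, the operator $M$ is bounded on the first two spaces.

Given a nonzero $f\in\mathbf{X}^r$, let $u$ be its majorant from Lemma \ref{lem:iteration}. By the Fefferman--Stein inequality \cite{FS71}, every $v\in A_1$ is Tauberian with constant at most $C_d[v]_{A_1}$. So $u$ satisfies the assumptions of Proposition \ref{prop:key}, with constants independent of $f$. It follows that $M_{(s/r)'}$ is bounded on $(\mathbf{X}^r)'$. In other words, $M$ is bounded on $(\mathbf{X}_{r,s})'$.

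The same argument for $(\mathbf{X}',s',r')$ shows that $M$ is bounded on $\mathbf{X}_{r,s}$. Hence $X_{r,s}$ and its K\"othe dual have the Hardy--Littlewood property, which proves \ref{it:u1}.
\end{proof}

In particular, $X\in\UMD_{r,s}$ if and only if $X\in\UMD_{r,\infty}$ and $X\in\UMD_{1,s}$. The two endpoints in the vector-valued extrapolation theorem of \cite{LN19} can therefore be checked separately.

\end{document}
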